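\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\lar}{\lambda{\to}}
\newcommand{\lw}{\lambda\underline{\omega}}
\newcommand{\lpw}{\lambda\mathrm{P}\underline{\omega}}
\newcommand{\lP}{\lambda\mathrm{P}}
\newcommand{\lC}{\lambda\mathrm{C}}
\newcommand{\eb}{=_\beta}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Out of Their Depth: Finitely Many Combinators Cannot Capture the Calculus of Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A combinatory basis presents a typed $\lambda$-calculus as a Hilbert system, with finitely many axiom schemes and application as the only rule. Simple types have the basis $\mathsf S,\mathsf K$. Much less is known about dependent types. We determine which systems of Barendregt's $\lambda$-cube have a finite basis, when a combinator may be used with any of its typings and applied to arbitrary types. Exactly three do: $\lar$, $\lw$ and $\lambda\omega$. In the other five, including $\lP$ and the Calculus of Constructions, no finite basis suffices even to prove all theorems. The main step shows that a certain tower of dependent kinds is not an instance of any kind with fewer parameters. We also show that four schemes suffice for the Calculus of Constructions once a generalisation rule is added.
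\end{abstract}

\section{Introduction}

Combinatory completeness is the deduction theorem of the $\lambda$-calculus. It says that the rule
\[
\boxed{\ \frac{\Gamma,\,v:A\vdash M:B}{\Gamma\vdash \lambda v{:}A.\,M:\Pi v{:}A.\,B}\ }
\]
can be traded for finitely many closed terms, called a \emph{basis}. For simple types, the typed instances of $\mathsf S$ and $\mathsf K$ form a basis \cite{CF}.

Whether dependent types allow the same trade is less well understood. Bunder and Dekkers \cite{BD} asked which pure type systems have Hilbert-style versions. Their format must derive all closed judgements, including those that form types and kinds, and most familiar systems have only a trivial version in this format or none. This leaves open the question in its usual logical form, where formulae are given and only \emph{proofs} have to be built from combinators. More recently, Altenkirch, Kaposi, \v{S}inkarovs and V\'egh \cite{AKSV1,AKSV2} gave dependent types to $\mathsf S$ and $\mathsf K$, and raised the problem of extending the equivalence between combinatory logic and $\lambda$-calculus to dependent types.

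In this paper, we settle the existence of a finite basis for all eight systems of the $\lambda$-cube \cite{Bar}, with their standard $\beta$-conversion. The answer is negative for every system of the cube that has dependent types. It stays negative however the combinators are chosen and typed, and even if we only ask for some proof of each theorem. Three examples show what is involved.

\paragraph{Where Bracket Abstraction Stops.}
Take $\lambda x{:}\iota.\,\lambda y{:}Fx.\,y$. Removing the inner abstraction leaves $\lambda x{:}\iota.\,\mathsf I_{Fx}$. We cannot continue with $\mathsf K\,\mathsf I_{Fx}$, because the annotation contains $x$. A new combinator repairs this example, but its own annotations may depend on further variables. This failure of one algorithm does not exclude a better one.

\paragraph{Why Counting Variables Is Not Enough.}
The type
\begin{equation}\label{eq:P}
P_n\ =\ \Pi Y{:}{*}.\ (Y\to X_1)\to\dots\to(Y\to X_n)\to Y\to Y
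\end{equation}
has $n$ parameters. In System F they cannot be merged, and Section~\ref{sec:narrow} deduces that System F has no finite basis. With type operators, however, $P_n$ is an instance of $\Pi Y{:}{*}.\,Z\,Y$, which has a single parameter. For this reason the stronger system $\lambda\omega$ does have a finite basis (Section~\ref{sec:bracket}).

\paragraph{A Tower That Cannot Be Flattened.}
In the Calculus of Constructions $\lC$ \cite{CH}, kinds can have parameters too. Consider
\begin{align*}
X_1&:{*},\\
X_2&:\Pi Y_1{:}(X_1\to{*}).\ {*},\\
X_3&:\Pi Y_1{:}(X_1\to{*}).\ \Pi Y_2{:}(X_2\,Y_1\to{*}).\ {*},\qquad\dots
\end{align*}
Section~\ref{sec:tower} shows that no encoding merges these parameters. As a consequence, quantifying vacuously over a tall enough tower turns $\Pi Y{:}{*}.\,Y\to Y$ into a theorem that a given basis cannot prove.

\section{Background: The $\lambda$-Cube and Combinatory Bases}

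The systems of the cube are pure type systems with sorts $*$ and $\Box$, the axiom $*:\Box$ and the product rule $(*,*)$. They differ in their other product rules:
\[
\begin{array}{l|cccccccc}
 &\lar&\lw&\lambda2&\lambda\omega&\lP&\lpw&\lP2&\lC\\\hline
(\Box,*)\ \text{polymorphism}& & &\bullet&\bullet& & &\bullet&\bullet\\
(\Box,\Box)\ \text{operators}& &\bullet& &\bullet& &\bullet& &\bullet\\
(*,\Box)\ \text{dependency}& & & & &\bullet&\bullet&\bullet&\bullet
\end{array}
\]
We use their standard metatheory \cite{Bar,GN}. Reduction is confluent on pseudo-terms and strongly normalising on typable terms. The generation, weakening, strengthening and substitution lemmas hold, as does subject reduction. The type of a term is unique up to $\eb$, and either is $\Box$ or has a sort. In particular, convertible typable terms have the same types.

An expression $L$ with $L:\Box$ is a \emph{kind}. Inhabitants of kinds are \emph{constructors}, constructors of kind $*$ are \emph{types}, and inhabitants of types are \emph{objects}. Kinds, constructors and objects form disjoint classes, preserved by substitution and reduction. Every kind has the form $\Pi y_1{:}A_1\dots\Pi y_m{:}A_m.\,{*}$, where each $A_l$ is a type or a kind.

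A \emph{signature} $\Sigma$ is a legal context whose variables we regard as constants. A \emph{local context} is a list $\Gamma$ such that $\Sigma,\Gamma$ is legal and objects may be abstracted over $\Gamma$. Thus, in a system without polymorphism, a local context declares only object variables. We write $|\Gamma|$ for its length, and $\Pi\Gamma.\,A$ and $\lambda\Gamma.\,M$ for iterated binders. A \emph{substitution} $\theta:\Delta\to\Gamma$ between local contexts assigns to each declaration $v:A$ of $\Delta$ a term with $\Sigma,\Gamma\vdash\theta(v):A\theta$.

\begin{definition}[Shape and Depth]
Objects are generated by the grammar
\[
M,N\ ::=\ x\mid M\,N\mid M\,T\mid\lambda v{:}A.\,M,
\]
where $T$ is a constructor and $v$ is an object or constructor variable. The \emph{shape} of an object is obtained by replacing each annotation $A$ and each constructor argument $T$ by a blank. Its \emph{depth} is given by
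\begin{gather*}
d(x)=0,\qquad d(M\,N)=\max(d(M),d(N)),\\
d(M\,T)=d(M),\qquad d(\lambda v{:}A.\,M)=1+d(M).
\end{gather*}
\end{definition}

\begin{definition}[Basis]
A \emph{basis} is a finite set of closed shapes. Its \emph{combinators} are all objects typable in $\Sigma$ that have one of these shapes. A \emph{combination} is a typable object built from combinators and object variables by application to combinations and to arbitrary constructors. The basis is \emph{complete} if, for every $\Sigma$, every object typable in $\Sigma$ is convertible to a combination.
\end{definition}

The definition puts no restriction on annotations or constructor arguments. It therefore covers axiom schemes with metavariables for types and kinds, including metavariables that depend on bound variables. For lower bounds, we use only one of its consequences: \emph{the combinations over a basis have bounded depth}.

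Let $\Sigma_0$ be the signature $\iota:{*},\ F:\iota\to{*}$.

\begin{theorem}[Bases in the Cube]\label{thm:main}\mbox{}
\begin{enumerate}
\item The systems $\lar$, $\lw$ and $\lambda\omega$ have complete bases.
\item Take $\lambda2$, $\lP2$ or $\lC$ with the empty signature, or $\lP$ or $\lpw$ with the signature $\Sigma_0$. For every $n\ge1$ there is an inhabited type over the signature all of whose inhabitants have depth greater than $n$. Hence every basis misses some theorem.
\end{enumerate}
\end{theorem}

Part 2 consists of Theorems~\ref{thm:F}, \ref{thm:C} and~\ref{thm:LF}. Part 1 is in Theorem~\ref{thm:pos}.

\section{Narrow Proofs; No Basis for System F}\label{sec:narrow}

Reduction can increase depth, so a lower bound for normal proofs says nothing about combinations. We need a property that follows from small depth and survives reduction.

\begin{definition}[Width, Narrow Objects]
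Let $P$ be a type in the local context $\Gamma$ that is convertible to a product. Its \emph{width} is the least $|\Delta|$ for which there are a product $\Sigma,\Delta\vdash\Pi v{:}A.\,B:{*}$ and a substitution $\theta:\Delta\to\Gamma$ with $(\Pi v{:}A.\,B)\theta\eb P$.

The \emph{$r$-narrow} objects in $\Gamma$ are defined inductively. Variables are $r$-narrow. An object $M\,N$ is $r$-narrow if $M$ and $N$ are, and $M\,T$ is if $M$ is. An object $\lambda v{:}A.\,M$ is $r$-narrow if its type has width at most $r$ and $M$ is $r$-narrow in $\Gamma,v:A$.
\end{definition}

\begin{lemma}[Narrowness Is Invariant]\label{lem:narrow}\mbox{}
\begin{enumerate}
\item An object of depth at most $r+1$ in the empty local context is $r$-narrow.
\item If $M$ is $r$-narrow in $\Gamma$ and $\sigma:\Gamma\to\Gamma'$ sends object variables to $r$-narrow objects, then $M\sigma$ is $r$-narrow in $\Gamma'$.
\item Every reduct of an $r$-narrow object is $r$-narrow.
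\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each abstraction in the shape of the object is typed in a local context $\Gamma$ with $|\Gamma|\le r$. Take $\Delta=\Gamma$ and the identity substitution.

(2) If $\theta$ witnesses that $P$ has width at most $r$, then $\theta$ followed by $\sigma$ does so for $P\sigma$. Induction on $M$ now proves the claim for substitutions that send variables to variables. This covers weakening and conversion of the context. The same induction then proves the general claim, since by weakening the values of $\sigma$ stay narrow when we pass under a binder.

(3) Consider one reduction step and use induction on the object. A step $(\lambda v{:}A.\,M)\,u\to M[u/v]$ at the root is covered by (2). A step inside a constructor argument does not affect narrowness. A step inside an abstraction preserves its type. If that step is in the annotation, we use conversion of the context. All remaining cases follow from the induction hypothesis.
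\end{proof}

\begin{lemma}[From Width to Depth]\label{lem:depth}
Let $\Pi\Gamma.\,P$ be a type over $\Sigma$, where $P$ is a product of width at least $n\ge1$ in $\Gamma$. Suppose that every normal inhabitant of $\Pi\Gamma.\,P$ begins with $|\Gamma|+1$ abstractions. Then every inhabitant has depth greater than $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:narrow}, an inhabitant of depth at most $n$ has an $(n-1)$-narrow normal form. Up to conversion, its $(|\Gamma|+1)$-st abstraction has type $P$ in $\Gamma$. So $P$ has width at most $n-1$, a contradiction.
\end{proof}

A normal object that is not an abstraction has an object variable at its head. The hypothesis on normal inhabitants is therefore automatic when $\Sigma,\Gamma$ declares no object variables.

\begin{theorem}[No Basis for $\lambda2$ and $\lP2$]\label{thm:F}
Let $P_n$ be as in \eqref{eq:P}. In $\lambda2$ and in $\lP2$, the type $\Pi X_1{:}{*}\dots\Pi X_n{:}{*}.\,P_n$ is inhabited, and all its inhabitants have depth greater than $n$.
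\end{theorem}

\begin{proof}
The function that returns its last argument inhabits the type. By Lemma~\ref{lem:depth}, it remains to show that $P_n$ has width at least $n$. Map constructors to System F types by erasing dependencies, in the manner of \cite{HHP,GN}:
\begin{gather*}
Z^-=Z,\qquad (T\,M)^-=T^-,\qquad(\lambda x{:}A.\,T)^-=T^-,\\
(\Pi x{:}A.\,B)^-=A^-\to B^-,\qquad(\Pi Z{:}L.\,B)^-=\Pi Z{:}{*}.\,B^-.
\end{gather*}
Here $x$ is an object variable and $Z$ a constructor variable. Without the rule $(\Box,\Box)$ there are no other cases. The map commutes with substitution and identifies convertible constructors.

Suppose that $(\Pi Y{:}A.\,B)\theta\eb P_n$, where $\theta$ has domain $\Delta$. Then $A={*}$, and substituting the types $\theta(Z)^-$ into $B^-$ gives the body of $P_n$. These types do not contain $Y$. Hence every node of that body which lies above an occurrence of $Y$ is already present in $B^-$, and
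\[
B^-=(Y\to C_1)\to\dots\to(Y\to C_n)\to Y\to Y .
\]
Each $C_j$ is sent to $X_j$. So $C_1,\dots,C_n$ are distinct variables of $\Delta$.
\end{proof}

\section{Towers of Kinds; No Basis for Dependent Types}\label{sec:tower}

We first work in $\lC$ with the empty signature.

\begin{definition}[Tower]
For $i\ge1$ and $n\ge0$, put
\begin{align*}
a_i&=X_i\,Y_1\cdots Y_{i-1}, &
\Xi_n&=Y_1:a_1\to{*},\ \dots,\ Y_n:a_n\to{*},\\
K_i&=\Pi\Xi_{i-1}.\,{*}, &
\Gamma_n&=X_1:K_1,\ \dots,\ X_n:K_n .
\end{align*}
Then $\Gamma_n\vdash K_{n+1}:\Box$.
\end{definition}

We will show that $K_{n+1}$ is not an instance of a kind with fewer than $n$ parameters. The next example shows why this needs an argument.

\begin{example}[Packing the Whole Tower]\label{ex:pack}
The constructor $T=\lambda k{:}(\Pi\Gam\relax_n.\,{*}).\ k\,X_1\cdots X_n$ contains all the $X_i$, and its kind is closed. A client can recover $X_1$ by passing the first projection. It should not be able to recover $X_2\,Y_1$, because inside $k$ the first component is abstract and does not match the kind of $Y_1$. We must rule out all encodings of this sort, with callbacks of any order.
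\end{example}

Fix $n\ge1$, and let $\Omega$ be the context $\Gamma_n,\Xi_n$. To follow the $X_j$ through a reduction, we introduce fresh copies $X_j^\sharp$ and $X_j^\flat$. We write $E^\sharp$ for $E$ with every free $X_j$ replaced by $X_j^\sharp$, and similarly $E^\flat$. A \emph{marked term} is a pseudo-term that becomes typable in $\Omega$ when its marks are erased. Its class and type are those of its erasure. Erasing or renaming marks commutes with reduction, so marked terms have normal forms.

\begin{definition}[Producing a Level]
Let $1\le i\le n$. A constructor $T$ typable in $\Gamma_n$ \emph{produces level $i$} if there are unmarked arguments $\vec u$ with
\[
\Omega\vdash T\,\vec u:{*}\qquad\text{and}\qquad T^\sharp\,\vec u\ \eb\ a_i^\sharp .
\]
\end{definition}

The mark records that the head $X_i$ comes from $T$ and not from the arguments. Convertible constructors produce the same levels.

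\begin{definition}[Components]
The \emph{components} of a kind are the following constructors. The kind $*$ has none. The components of $\Pi y{:}A.\,L$ are
\begin{itemize}
\item $A$ itself if $A$ is a type, or the components of $A$ if it is a kind; and
\item $\lambda y{:}A.\,C$, for each component $C$ of $L$.
\end{itemize}
\end{definition}

So a component has the form $\lambda\Psi.\,A$, where the type $A$ occurs as a domain under the binders $\Psi$. Components are typable in the same context as their kind, and taking components commutes with substitution.

The key lemma says that a constructor can produce a level only if its kind already produces the level below. For instance, the constructor of Example~\ref{ex:pack} produces only level~1. The proof uses Tait's reducibility method \cite{Tait}.

\begin{lemma}[One Level at a Time]\label{lem:step}
Let $1\le i<n$, and let $\Gamma_n\vdash T:\kappa$, where $\kappa$ is a kind. If $T$ produces level $i+1$, then some component of $\kappa$ produces level $i$.
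\end{lemma}

\begin{proof}
Assume that no component of $\kappa$ produces level $i$. Unless $\flat$ is displayed, marked terms in this proof carry only the mark $\sharp$. For each marked kind $L$ we define a set $\sem L$ of marked constructors of that kind:
\begin{itemize}
\item $t\in\sem{*}$ iff $t\neq_\beta a_{i+1}^\sharp$.
\item If $A$ is a kind, then $t\in\sem{\Pi y{:}A.\,L}$ iff $t\,u\in\sem{L[u/y]}$ for all $u\in\sem A$.
\item If $A$ is a type, then $t\in\sem{\Pi y{:}A.\,L}$ iff $t\,u\in\sem{L[u/y]}$ for all marked objects $u$ of type $A$, and moreover
\begin{equation}\label{eq:ban}
A\eb a_i^\sharp\quad\text{implies}\quad t\neq_\beta Y_i .
\end{equation}
\end{itemize}
The recursion is on the number of products of the kind that do not lie inside a type. Substitution does not change this number. By the same induction and confluence, the relation $t\in\sem L$ is invariant under conversion of the marked terms $t$ and $L$.

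We will check three conditions:
\begin{enumerate}
\item every unmarked constructor $\Omega\vdash u:L$ belongs to $\sem L$;
\item $T^\sharp\in\sem{\kappa^\sharp}$;
\item $\sem{\kappa^\sharp}=\sem\kappa$.
\end{enumerate}
Together they give $T^\sharp\,\vec u\in\sem{*}$ whenever $\Omega\vdash T\,\vec u:{*}$. This says that $T$ does not produce level $i+1$, as required.

The first two conditions rest on the following claim. A \emph{marked substitution} for a context $\Psi$ is one that erases to a substitution $\Psi\to\Omega$. Call it \emph{good} if $\sigma(z)\in\sem{L\sigma}$ for every constructor variable $z:L$ of $\Psi$.

\smallskip
\emph{Claim. If $\Psi\vdash t:L$, where $L$ is a kind, and $\sigma$ is good, then $t\sigma\in\sem{L\sigma}$.}
\smallskip

We use induction on $t$ and the generation lemma. Variables are covered by goodness. If $t$ is a product, then $L={*}$, and $t\sigma$ is not convertible to $a_{i+1}^\sharp$ by confluence. Applications follow from the induction hypothesis and the definition of $\sem{\cdot}$. Finally, let $t=\lambda y{:}A.\,t'$. For any argument $u$ allowed by the definition, the substitution $\sigma'=\sigma[y\mapsto u]$ is good, and $(t\sigma)\,u\eb t'\sigma'$. So the induction hypothesis applies. Requirement \eqref{eq:ban} holds because an abstraction is not $\beta$-convertible to a variable. This proves the claim.

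(1) It suffices to show that the identity on $\Omega$ is good. All domains of $K_j$ are kinds, and $X_j\,\vec u$ has an unmarked head. So $X_j\in\sem{K_j}$. Likewise $Y_j\,u$ has an unmarked head, and \eqref{eq:ban} is vacuous for the unmarked type $a_j$. So $Y_j\in\sem{a_j\to{*}}$.

(2) It suffices to show that $X_j\mapsto X_j^\sharp$ is good for $\Gamma_n$. Let $u_1,\dots,u_{j-1}$ satisfy
\[
u_l\in\sem{X_l^\sharp\,u_1\cdots u_{l-1}\to{*}}\qquad(1\le l<j),
\]
and suppose that $X_j^\sharp\,u_1\cdots u_{j-1}\eb a_{i+1}^\sharp$. Then $j=i+1$ and $u_l\eb Y_l$ for all $l\le i$. Thus $u_i\in\sem{a_i^\sharp\to{*}}$ and $u_i\eb Y_i$, contradicting \eqref{eq:ban}. Hence $X_j^\sharp\in\sem{K_j^\sharp}$.

(3) Let $\lambda\Psi.\,A$ be a component of $\kappa$. Let $\sigma$ be any marked substitution for $\Gamma_n,\Psi$ that fixes the $X_j$. We first show that
\begin{equation}\label{eq:same}
A^\sharp\sigma\eb a_i^\sharp\quad\text{iff}\quad A\sigma\eb a_i^\sharp .
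\end{equation}
If either side holds, then the erasure of $A^\flat\sigma$ has normal form $a_i$. So $A^\flat\sigma$ has normal form $a_i$, $a_i^\sharp$ or $a_i^\flat$. In the last case, erasing $\sharp$ shows that $\lambda\Psi.\,A$ produces level $i$, against our assumption. In the other two cases the normal form contains no $\flat$. It is then unchanged when we rename $\flat$ to $\sharp$ or erase $\flat$, so it is the normal form of both $A^\sharp\sigma$ and $A\sigma$. This proves \eqref{eq:same}.

Now let $L$ be a kind that occurs in $\kappa$ under binders $\Psi$, and not inside a type. By induction on $L$, we have $\sem{L^\sharp\sigma}=\sem{L\sigma}$ for all $\sigma$ as above. Indeed, the two kinds have the same erasure, the sets used recursively in their definitions agree by the induction hypothesis, and the two instances of \eqref{eq:ban} agree by \eqref{eq:same}. The case $L=\kappa$ is condition~(3).
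\end{proof}

Next, we show that a level produced by a substitution instance is already produced by one of the substituted terms.

\begin{lemma}[Locating the Producer]\label{lem:locate}
Let $\theta:\Delta\to\Gamma_n$, and let $C$ be a constructor typable in $\Delta$. If $C\theta$ produces level $i$, then so does $\theta(z)$ for some constructor variable $z$ free in $C$.
\end{lemma}

\begin{proof}
We take the variables of $\Delta$ to be distinct from those of $\Omega$. Let $\theta^\sharp$ send each variable $z$ of $\Delta$ to $\theta(z)^\sharp$. Both $\theta$ and $\theta^\sharp$ leave the variables of $\Omega$ alone. We prove the conclusion for every unmarked pseudo-term $W$ over the variables of $\Delta$ and $\Omega$ such that
\begin{equation}\label{eq:W}
\Omega\vdash W\theta:{*}\qquad\text{and}\qquad W\theta^\sharp\eb a_i^\sharp .
\end{equation}
The lemma is the case $W=C\,\vec u$. We use induction on the length of the head reduction of $W\theta$, with a secondary induction on the number of occurrences of variables of $\Delta$ in $W$.

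If $W$ has a head redex, contract it. This preserves \eqref{eq:W}, adds no free variables, and shortens the head reduction of $W\theta$.

Otherwise \eqref{eq:W} forces $W=z\,\vec w$, where $z$ is a constructor variable of $\Delta$. Consider the term
\[
\theta(z)^\flat\ (\vec w\,\theta^\sharp).
\]
Renaming $\flat$ to $\sharp$ turns it into $W\theta^\sharp$, so its normal form is $a_i^\flat$ or $a_i^\sharp$.

In the first case, erasing $\sharp$ shows that $\theta(z)$ produces level $i$, with arguments $\vec w\theta$. In the second case, erasing $\flat$ shows that $W'=\theta(z)\,\vec w$ satisfies \eqref{eq:W}. We have $W'\theta=W\theta$, and $W'$ has one occurrence of a variable of $\Delta$ fewer than $W$. So the induction hypothesis applies.
\end{proof}

\begin{theorem}[Towers Have No Short Generalisation]\label{thm:tower}
Suppose that $\Delta\vdash K:s$ for a sort $s$, that $\theta:\Delta\to\Gamma_n$, and that $K\theta\eb K_{n+1}$. Then $\Delta$ declares at least $n$ constructor variables.
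\end{theorem}

\begin{proof}
Let $z_1:\kappa_1,\dots,z_m:\kappa_m$ be the constructor variables of $\Delta$, in order. We show by induction on $i$ that if $\theta(z_p)$ produces level $i$, then $p\ge i$. This is clear for $i=1$. Suppose that $\theta(z_p)$ produces level $i+1$. By Lemma~\ref{lem:step}, $C\theta$ produces level $i$ for some component $C$ of $\kappa_p$. By Lemma~\ref{lem:locate}, so does $\theta(z_q)$ for some $z_q$ free in $\kappa_p$. Hence $p>q\ge i$.

Since $K\theta\eb K_{n+1}$, the expression $K$ is a kind. By confluence, it has a component $C$ with $C\theta\eb\lambda\Xi_{n-1}.\,a_n$. This constructor produces level $n$, with arguments $Y_1,\dots,Y_{n-1}$. By Lemma~\ref{lem:locate}, some $\theta(z_p)$ produces level $n$. Therefore $m\ge p\ge n$.
\end{proof}

\begin{theorem}[No Basis for the Calculus of Constructions]\label{thm:C}
In $\lC$, the closed type $\Pi\Gamma_{n+1}.\ \Pi Y{:}{*}.\,Y\to Y$ is inhabited, and all its inhabitants have depth greater than $n$.
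\end{theorem}

\begin{proof}
An inhabitant is $\lambda\Gamma_{n+1}.\,\lambda Y{:}{*}.\,\lambda y{:}Y.\,y$. By Theorem~\ref{thm:tower}, every product with domain $K_{n+1}$ has width at least $n$ in $\Gamma_n$. As $\Gamma_n$ declares no object variables, Lemma~\ref{lem:depth} applies.
\end{proof}

The displayed inhabitant has depth $n+3$, so the bound is tight up to an additive constant.

We now transfer the result to $\lP$ and $\lpw$, by reading $\iota$ as the sort $*$. Over $\Sigma_0$, the only constructor variables are $\iota$ and $F$. So all normal types and objects of these two systems lie in the grammar
\[
A,B::=\iota\mid F\,M\mid\Pi x{:}A.\,B,\qquad M,N::=x\mid M\,N\mid\lambda x{:}A.\,M .
\]
We call the expressions of this grammar \emph{plain}. Define $\iota^\dagger={*}$ and $(F\,M)^\dagger=M^\dagger$, and let $\dagger$ commute with all other constructs.

\begin{lemma}[Translation into $\lC$]\label{lem:trans}
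Let $\Delta$ be a local context over $\Sigma_0$ whose types are plain. Then $\Delta^\dagger$ is legal in $\lC$. If $A$ is a plain type in $\Delta$, then $A^\dagger$ is a type or a kind in $\Delta^\dagger$. If, moreover, $M$ is a plain object of type $A$, then $\Delta^\dagger\vdash M^\dagger:A^\dagger$.
\end{lemma}

\begin{proof}
Plain expressions are closed under substitution and reduction, and $\dagger$ commutes with both. By confluence, $\dagger$ preserves convertibility. Also, a plain type convertible to a product is a product, and one convertible to $\iota$ is $\iota$.

Each typable plain object $M$ therefore has a plain type $\tau(M)$, defined as follows. For a variable it is the declared type. Next, $\tau(\lambda x{:}A.\,M)=\Pi x{:}A.\,\tau(M)$. Finally, $\tau(M\,N)=B[N/x]$ if $\tau(M)=\Pi x{:}A.\,B$.

Assume that $\Delta^\dagger$ is legal. We show by simultaneous induction on $A$ and $M$ that $A^\dagger$ has a sort and that $\Delta^\dagger\vdash M^\dagger:\tau(M)^\dagger$. For $F\,M$ we have $\tau(M)=\iota$, so $M^\dagger:{*}$. Products and abstractions are typable because $\lC$ has all four product rules. For $M\,N$ with $\tau(M)=\Pi x{:}A.\,B$, we have $\tau(N)\eb A$, and the conversion rule applies. The other cases are immediate.

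Legality of $\Delta^\dagger$ now follows by induction on $\Delta$. The last assertion follows from $\tau(M)\eb A$.
\end{proof}

\begin{theorem}[No Basis for $\lP$ and $\lpw$]\label{thm:LF}
In $\lP$ and in $\lpw$, for every $n\ge1$ there is an inhabited type over $\Sigma_0$ all of whose inhabitants have depth greater than $n$.
\end{theorem}

\begin{proof}
Obtain $\widehat K_i$ and $\widehat\Gamma_n$ from $K_i$ and $\Gamma_n$ by replacing each domain $a_j\to{*}$ with $F\,a_j\to\iota$, and the final $*$ with $\iota$. The $X_j$ and $Y_j$ become object variables, and $\widehat K_i^\dagger=K_i$. Consider the inhabited type
\[
\Pi\widehat\Gamma_{n+1}.\ \Pi k{:}\iota.\ F\,k\to F\,k .
\]
It ends in $F\,k$, whereas every type in $\widehat\Gamma_n$ ends in $\iota$. So each of its normal inhabitants begins with $n+1$ abstractions.

Suppose that $\Sigma_0,\Delta\vdash A:{*}$, that $\theta:\Delta\to\widehat\Gamma_n$, and that $A\theta\eb\widehat K_{n+1}$. After normalising, we may assume that $\Delta$, $A$ and the values of $\theta$ are plain. Lemma~\ref{lem:trans} gives a substitution $\theta^\dagger:\Delta^\dagger\to\Gamma_n$ with $A^\dagger\theta^\dagger\eb K_{n+1}$. By Theorem~\ref{thm:tower}, $|\Delta|\ge n$. Hence every product with domain $\widehat K_{n+1}$ has width at least $n$, and Lemma~\ref{lem:depth} applies.
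\end{proof}

\section{Bracket Abstraction and Generalisation}\label{sec:bracket}

The positive results use four schemes:
\begin{align*}
\mathsf I&=\lambda v{:}A.\ v,\\
\mathsf K&=\lambda y{:}B.\ \lambda v{:}A.\ y,\\
\mathsf S&=\lambda f{:}(\Pi v{:}A.\,\Pi y{:}B.\,C).\ \lambda g{:}(\Pi v{:}A.\,B).\ \lambda v{:}A.\ f\,v\,(g\,v),\\
\mathsf J&=\lambda f{:}(\Pi v{:}A.\,\Pi Y{:}L.\,C).\ \lambda v{:}A.\ f\,v\,T .
\end{align*}
Here $B$ and $C$ are types, $L$ is a kind, and $T:L$. The domain $A$ is a type in $\mathsf I$, and a type or a kind elsewhere. In $\mathsf S$ and $\mathsf J$, the parameters $B$, $L$ and $T$ may depend on $v$, and $C$ may also depend on $y$ or $Y$. An \emph{instance in $\Gamma$} is a typable object of one of these forms whose parameters may mention $\Gamma$. A \emph{generalised instance} is an object $\lambda\Delta.\,c$ typable in $\Sigma$, where $c$ is an instance in $\Delta$ and $\Delta$ declares only constructor variables.

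\begin{lemma}[Closing an Instance]\label{lem:close}
In $\lar$, $\lw$, $\lambda\omega$ and $\lC$, every instance in $\Gamma$ is convertible to a typable object $(\lambda\Delta.\,c)\,\vec T$, where $\lambda\Delta.\,c$ is a generalised instance and $\vec T$ are constructors. We can take $\Delta$ empty in $\lar$ and $\lw$, and $|\Delta|\le3$ in $\lambda\omega$.
\end{lemma}

\begin{proof}
In $\lar$ and $\lw$, the context $\Gamma$ declares only object variables, and these do not occur in types. So every instance is already typable in $\Sigma$.

In $\lC$, we build $\Delta$ and $\theta:\Delta\to\Gamma$ step by step. Suppose that a list of binders $\Psi$ over $\Gamma$ has been generalised to a list $\Psi_0$ over $\Delta$, with $\Psi_0\theta\eb\Psi$. Let $\vec\psi$ be its variables.
\begin{itemize}
\item Let $U$ be a constructor over $\Gamma,\Psi$ whose kind has been generalised to $L_0$. Add a fresh variable $Z:\Pi\Psi_0.\,L_0$ to $\Delta$, put $\theta(Z)=\lambda\Psi.\,U$, and generalise $U$ to $Z\,\vec\psi$.
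\item The kind $*$ is its own generalisation. For a kind $\Pi y{:}A.\,L$, first generalise $A$, and then generalise $L$ under the extended list of binders.
\end{itemize}
Apply this to the parameters of the instance, in the order $A$, then $B$ or $L$, then $C$, then $T$. The results are the parameters of an instance $c$ in $\Delta$, and $c\theta$ is convertible to the given instance. Take for $\vec T$ the values of $\theta$.

In $\lambda\omega$, constructors do not depend on objects, so we leave object variables out of $\Psi$. Kinds contain no types and need no new variables. Thus each parameter adds at most one variable to $\Delta$. Since $L$ adds none, there are at most three.
\end{proof}

\begin{theorem}[Combinatory Completeness]\label{thm:pos}
In $\lar$, $\lw$, $\lambda\omega$ and $\lC$, every object is convertible to a typable object built from object variables and generalised instances by application. In particular, the first three systems have complete bases.
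\end{theorem}

\begin{proof}
Call objects of the stated form \emph{applicative}. Convertible typable objects have the same types, so we may replace one by the other in an application. By induction on objects, it therefore suffices to treat $\lambda v{:}A.\,N$, where $N$ is applicative. We define $[v]N$ by the usual bracket abstraction \cite{CF}, with one extra clause:
\begin{gather*}
[v]\,v=\mathsf I,\qquad [v]\,h=\mathsf K\,h,\\
[v](N_1N_2)=\mathsf S\,([v]N_1)\,([v]N_2),\qquad [v](N_1T)=\mathsf J\,([v]N_1).
\end{gather*}
Here $h$ is a generalised instance or a variable declared before $v$, so it has a type that does not mention $v$. The parameters are read off from the typing of $N$. By induction on $N$, the object $[v]N$ is typable and convertible to $\lambda v{:}A.\,N$. It remains to replace each new instance as in Lemma~\ref{lem:close}.

In the first three systems $|\Delta|\le3$, so only finitely many shapes are used.
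\end{proof}

For $\lC$, this gives a Hilbert system with four axiom schemes, application, and a rule that generalises over constructor variables. By Theorem~\ref{thm:C}, no finite stock of further axiom schemes can replace that rule. In $\lP$ there is nothing to generalise over, and Theorem~\ref{thm:LF} shows that proofs must discharge unboundedly many nested hypotheses.

\section{Conclusions, Related and Future Work}

We have classified the systems of the $\lambda$-cube by the existence of a finite combinatory basis. The property is not monotone along the cube: it holds for $\lar$, fails for $\lambda2$, holds for $\lambda\omega$, and fails for $\lC$. Each failure has the same cause, a family of products that are not instances of products with boundedly many parameters.

The closest earlier work is that of Bunder and Dekkers \cite{BD}. They require the Hilbert system to build types and kinds as well, whereas we supply these for free. Our lower bounds therefore hold against much stronger Hilbert systems. Statman \cite{Sta} proved a lower bound on the number of variables needed in an untyped basis. Hirsch, Hodkinson and Maddux \cite{HHM} studied first-order provability with boundedly many variables. Theorem~\ref{thm:tower} concerns generalisations in $\lC$, a subject opened by Pfenning \cite{Pfe}. It can also be read as saying that $\Gamma_n$ is not a retract of a shorter context. In this form it resembles the depth bound of Sp\l{}awski and Urzyczyn \cite{SU} for $\beta$-retracts in System F.

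Our proofs have two limits. First, Lemma~\ref{lem:step} needs the product structure of kinds to be stable under substitution. So it says nothing about $*:*$ or infinite universe hierarchies, for which Bunder and Dekkers obtained Hilbert-style systems. Secondly, it uses the fact that an abstraction is not $\beta$-convertible to a variable. We do not know whether Theorem~\ref{thm:C} remains true for $\beta\eta$-conversion.

\end{document}
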